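\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\d{\,{\rm d}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\p{\partial}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\div{\operatorname{div}}
\def\law{\operatorname{Law}}
\def\Hel{\operatorname{Hel}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\sh{\mathsf{h}}
\def\sd{\mathsf{d}}

\title{Propagation of chaos for multi-species Brownian ions\\ beyond the mean-field scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

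\begin{document}
\maketitle

\begin{abstract}
We derive the electroneutral Nernst--Planck system from several species of Brownian ions with Coulomb or Riesz interaction and arbitrary diffusivities. The Debye length $\lambda$ vanishes as the particle number $N$ grows, and the number $N\lambda^d$ of ions in a Debye volume may diverge arbitrarily slowly. This threshold is optimal for convergence in relative entropy. In particular, for ions of fixed size the error is bounded by a power of the concentration in the limit of infinite volume. We assume that the largest positive and negative valences have the same modulus. The result follows from an estimate valid for every positive definite kernel, in which the regularity of the kernel plays no role. The proof has two steps. Reversing the charge of one particle in a Gaussian observation of the potential reduces the problem to one-particle densities. An inequality for these densities, proved along closed lines, then takes the place of the usual commutator estimate.
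\end{abstract}

Nernst--Planck Equations, Supercritical Mean-Field Limit, Relative Entropy

\section{Introduction}

Ions in a solution, like electrons and holes in a semiconductor, are described by the Nernst--Planck equations
\begin{equation}\label{NP}
\p_t\bar f_\alpha=\sigma_\alpha\div\big(\nabla\bar f_\alpha+z_\alpha\bar f_\alpha\nabla\bar\phi\big),\qquad\alpha=1,\dots,n.
\end{equation}
Here $\bar f_\alpha$, $\sigma_\alpha$ and $z_\alpha$ are the density, diffusivity and valence of the $\alpha$-th species, and $\bar\phi$ is the electric potential. Write $\bar q=\sum_\alpha z_\alpha\bar f_\alpha$, and let $-c$ be a fixed background charge. The Poisson equation $-\lambda^2\Delta\bar\phi=\bar q-c$ turns \eqref{NP} into a multi-species aggregation-diffusion system. The parameter $\lambda$ is the Debye length divided by the size of the sample, typically nanometres divided by millimetres. In applications the Poisson equation is therefore usually replaced by the constraint of electroneutrality,
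\begin{equation}\label{EN}
\bar q=c,
\end{equation}
for which $\bar\phi$ is a Lagrange multiplier. The cross-diffusion system \eqref{NP}--\eqref{EN} is the dilute solution theory of electrochemistry \cite{NT}.

On the microscopic level we consider $N$ particles of each species on $\T^d=\R^d/\Z^d$:
\begin{equation}\label{X}
\d X_{\alpha,i}=-\sigma_\alpha z_\alpha\nabla V*(q_N-c)(X_{\alpha,i})\d t+\sqrt{2\sigma_\alpha}\d B_{\alpha,i},\qquad q_N=\frac1N\sum_{\alpha,i}z_\alpha\delta_{X_{\alpha,i}}.
\end{equation}
The main example is the Coulomb kernel, multiplied by $\lambda^{-2}$ and mollified at an ionic radius $\eps$.

For fixed $\lambda$, this is a moderately interacting system in the spirit of Oelschl\"ager \cite{O}. Carrillo, Guo and Holzinger \cite{CGH} proved $L^1$ propagation of chaos for such systems on $\R^d$, with a general interaction matrix and $\eps=N^{-\ell}$. The two-component plasma and the bipolar semiconductor are among their motivating examples. Their admissible exponent $\ell$ shrinks as the time or the interaction strength grows.

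With $\lambda$ fixed, a Debye volume holds a fixed fraction of all the ions. In an actual dilute electrolyte it holds a moderately large number of ions, and this number does not depend on the size of the sample. To justify \eqref{NP}--\eqref{EN} there, one needs an error bound which is small as soon as $\lambda$ is small and $N\lambda^d$ is large, however large $N$ may be. We prove such a bound.

Our assumptions are the following.
\begin{itemize}
\item[(H1)] $\sigma_\alpha>0$ and $|z_\alpha|\le1$ for all $\alpha$, with $z_1=1$ and $z_2=-1$.
\item[(H2)] $V,c\in C^\infty(\T^d)$ are real, $V$ is even, and $\hat V(k)\ge0$ for all $k\in\Z^d$. The kernel may depend on $N$ in any way.
\item[(H3)] The initial positions and the Brownian motions are all independent, and $X_{\alpha,i}(0)$ has density $\bar f_\alpha(0)$.
\end{itemize}
Up to the unit of charge, (H1) says that $\max_\alpha z_\alpha=-\min_\alpha z_\alpha>0$. It holds for every mixture of monovalent ions. A species may be listed several times, so any rational composition is allowed.

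Let $f_N(t)$ be the joint density of \eqref{X}, and let $\bar f_N=\prod_\alpha\bar f_\alpha^{\otimes N}$. For $\mathbf K=(K_1,\dots,K_n)$, let $f_N^{(\mathbf K)}$ be the marginal containing $K_\alpha$ particles of species $\alpha$. We write $H(\mu|\mu')=\int\log(\d\mu/\d\mu')\d\mu$ for the relative entropy, and
\[
\|g\|_*=\sum_{k\in\Z^d}(1+|k|)^{d+1}|\hat g(k)|,\qquad
\|\mu\|_V^2=\iint V(x-y)\d\mu(x)\d\mu(y).
\]

\begin{definition}\label{sol}
A classical solution is a pair $(\bar f,\bar\phi)\in C^1([0,T];H^{2d+3}(\T^d))$ solving \eqref{NP}, in which each $\bar f_\alpha(t)$ is a positive probability density. Its fluxes are $F_\alpha=-\sigma_\alpha(\nabla\bar f_\alpha+z_\alpha\bar f_\alpha\nabla\bar\phi)$. It has size at most $M$ if $M^{-1}\le\bar f_\alpha\le M$ and
\[
\sup_{[0,T]}A+\int_0^TA\d t\le M,\qquad
A(t):=\sum_\alpha\|F_\alpha\|_*+\big(1+\sup_k\hat V(k)\big)^{1/2}\|\p_t\bar q\|_*.
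\]
\end{definition}

Under \eqref{EN} we have $\p_t\bar q=0$, so the size does not depend on $V$.

Fix a smooth radial probability density $\kappa$ supported in $B_{1/2}$. Put $\chi=\kappa*\kappa$, and let $\chi^\eps$ be the periodisation of $\eps^{-d}\chi(\cdot/\eps)$. For $0<s<d$ and $\lambda,\eps\in(0,1]$, the Riesz kernel with screening length $\lambda$ is given by
\begin{equation}\label{Riesz}
\hat V(k)=|2\pi\lambda k|^{s-d}\,\hat\chi(\eps k)\quad(k\ne0),\qquad\hat V(0)=0.
\end{equation}
The Coulomb case is $s=d-2$.

\begin{theorem}\label{main}
Assume (H1)--(H3), with $V$ given by \eqref{Riesz}. Let $(\bar f,\bar\phi)$ be a classical solution of \eqref{NP}--\eqref{EN} of size at most $M$, with $\sup_t\|\bar\phi\|_*+\int_0^T\|\p_t\bar\phi\|_*\d t\le M$. For every $\Lambda>0$ there is $C=C(d,s,n,\sigma,\chi,M,\Lambda)$ such that, if
\begin{equation}\label{range}
N\lambda^{d-s}\eps^s\ge\Lambda^{-1}\qquad\text{and}\qquad N\lambda^d\ge C,
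\end{equation}
then
\begin{equation}\label{mainH}
\sup_{t\in[0,T]}\frac{H(f_N|\bar f_N)}N\le C\delta,\qquad
\delta:=\lambda^{d-s}+\eps^4+(N\lambda^d)^{-\frac{d-s}{d+3s}}.
\end{equation}
In particular, for every $\mathbf K$,
\begin{equation}\label{mainL1}
\sup_{t\in[0,T]}\Big\|f_N^{(\mathbf K)}-\prod_{\alpha}\bar f_\alpha^{\otimes K_\alpha}\Big\|_{L^1}^2\le C\delta\max_\alpha K_\alpha.
\end{equation}
\end{theorem}

The first condition in \eqref{range} says that the interaction energy of two ions is at most a fixed multiple of the temperature.

The estimate behind Theorem \ref{main} does not use the form of the kernel. To state it, we measure how far a classical solution is from the mean-field closure $\bar\phi=V*(\bar q-c)$ by
\begin{equation}\label{defect}
\psi=\bar\phi-V*(\bar q-c),\qquad e_V=\sup_{[0,T]}[\psi]_V+\int_0^T[\p_t\psi]_V\d t,
\end{equation}
where $[\psi]_V=\inf\{\|g\|_V+\|\psi-a-V*g\|_{L^\infty}:g\in C(\T^d),\ a\in\R\}$.

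\begin{theorem}\label{universal}
Let $d\ge1$ and assume (H1)--(H3). For every classical solution of size at most $M$ and every $N$,
\[
\sup_{t\in[0,T]}\frac{H(f_N|\bar f_N)}N\le C(d,n,\sigma,M)\Big(\frac{V(0)}N+e_V^2\Big).
\]
\end{theorem}

\begin{remark}\
\begin{itemize}
\item[i)] Take Coulomb ions of fixed radius $a$ and fixed Bjerrum length $\ell_B$, at concentration $c_0$, in a three-dimensional periodic box of side $\mathsf L$. Diffusive rescaling gives \eqref{X} with $N=c_0\mathsf L^3$, $\lambda^{-2}=4\pi\ell_Bc_0\mathsf L^2$ and $\eps=a/\mathsf L$. Then $N\lambda^2\eps=a/(4\pi\ell_B)$, and for small $c_0$ Theorem \ref{main} gives
\[
\limsup_{\mathsf L\to\infty}\ \sup_{t\in[0,T]}\frac{H(f_N|\bar f_N)}N\le C(\ell_B^3c_0)^{1/6}.
\]
So the hydrodynamic limit may be taken before the dilute limit.

\item[ii)] The entropy per particle need not vanish when $N\lambda^d$ is a fixed number, however large; see Proposition \ref{sharp}. Physical theory predicts corrections to \eqref{NP} itself in that regime \cite{OF}. We do not identify them, and we do not claim that the exponent in \eqref{mainH} is optimal.

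\item[iii)] The limit \eqref{NP}--\eqref{EN} is universal: it holds for any kernels satisfying (H2) with $V(0)/N\to0$ and $\hat V(k)\to\infty$ for each $k\ne0$. Indeed, inverting $V$ on the modes $0<|k|\le K$ gives $[\psi]_V\le(\max_{0<|k|\le K}\hat V(k)^{-1/2}+K^{-1})\|\psi\|_*$. This includes the planar Coulomb kernel when $\lambda,\eps\to0$ and $\log(1/\eps)=o(N\lambda^2)$.

\item[iv)] For $\lambda=1$ in \eqref{Riesz}, a classical solution of the aggregation-diffusion system with the unmollified kernel has $e_V\le C\eps^2$. For charged systems on the torus, Theorem \ref{universal} thus gives algebraic $L^1$ propagation of chaos for all $0<s<d$ and $0<\ell<1/s$.

\item[v)] The constants depend on $T$ only through $M$. For $c=0$, the estimates are uniform in time for two species with arbitrary smooth positive neutral data, and for any number of species near equilibrium; see Theorem \ref{wp}.
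\end{itemize}
\end{remark}

We work within the relative entropy method \cite{Y,JW}, and use the modulated free energy of Bresch, Jabin and Wang \cite{BJW}. For one species, its time derivative is controlled by a commutator estimate \cite{S,HRS}, in which the difference of a single velocity field at two points absorbs one derivative of $V$. Different species move with different velocities, and this cancellation is lost. The remainder then contains the full microscopic force, which diverges in our regime. We bound it by the dissipation without estimating any derivative of $V$.

Let us compare with earlier work. At fixed coupling, singular mean-field limits are treated in \cite{S,BJW,ORT,CGH,NS}, among many others. For planar point charges of both signs, \cite{MPS} obtains a subsequential limit at small fixed coupling. The limit $\lambda\to0$ has been studied for the PDE, for example in \cite{GLMS,WXM}. Composing the two limits requires $N$ to be very large in terms of $\lambda$, which excludes a fixed concentration. Joint, or supercritical, limits were obtained in \cite{HI,R,RS} for one species of Newtonian particles with monokinetic data. They lead to the Euler and lake equations, and \cite{R,RS} reach the same threshold $N\lambda^d\to\infty$ by means of sharp commutator estimates. To our knowledge, no such result was available for diffusing ions of several species. Unlike \cite{CGH}, we work on the torus and only with interactions of charge type. Unbalanced valences, such as $(2,-1)$, remain open.

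Several of our tools are borrowed. Observing a measure through Gaussian noise, and bounding the resulting entropy cost, goes back to the Hubbard--Stratonovich transformation and to stochastic localisation; see \cite{BB,E,EM}. The splitting of the Riesz kernel is that of \cite{FL}. Charge symmetry is a familiar hypothesis in the equilibrium theory \cite{K}. The new ingredients are the charge reversal identity \eqref{flip} and Proposition \ref{flux}.

Section \ref{strategy} states the two main steps, and Sections \ref{secflip} and \ref{secflux} prove them. Section \ref{distance} deduces the theorems. Section \ref{secwp} constructs solutions of the limiting system. The appendix shows that the threshold is optimal.

\section{Strategy of the proofs}\label{strategy}

Both theorems follow from one estimate, in which the kernel may have a short-range part that is not small. Assume that $V=V_1+V_2$, where $V_1$ and $V_2$ both satisfy (H2), and
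\begin{equation}\label{split}
V_2(x)=0\ \text{ for }|x|\ge r,\qquad V_2(0)\le\Lambda N.
\end{equation}
Put $\theta=V_1(0)/N$ and $\tau=(Nr^d)^{1/3}$. Since $|V_2|\le V_2(0)$, we have $\|V_2\|_{L^1}\le C\tau^3$. The choice $V_2=0$, $r=\tau=0$ is allowed, and it already contains the main ideas.

Unless stated otherwise, constants depend only on $d,n,\sigma,M,\Lambda$, and $\tau\le\tau_0$ for a small constant $\tau_0\le1/e$ of this kind. We use $j=(\alpha,i)$ for particle labels and write $z_j=z_\alpha$, $\bar f_j=\bar f_\alpha$, and so on. For a configuration $X=(x_j)$, define
\[
\nu=q_N-\bar q,\qquad\Psi=V*\nu-\psi,\qquad
\eta_j=\nabla_{x_j}\log\frac{f_N}{\bar f_N}+z_j\nabla\Psi(x_j).
\]
With $X$ distributed according to $f_N(t)$, set
\[
\cH=\frac{H(f_N|\bar f_N)}N+\frac12\E\|\nu\|_{V_1}^2,\qquad\cD=\sum_\alpha\E|\eta_{\alpha,1}|^2.
\]

\begin{proposition}[Mean-field estimate]\label{master}
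Under (H1)--(H3) and \eqref{split}, every classical solution of size at most $M$ satisfies $\sup_{[0,T]}\cH\le C(\theta+\tau+e_{V_1}^2)$.
\end{proposition}

The time derivative of the modulated free energy contains a dissipation comparable to $\cD$, and the remainder
\begin{equation}\label{R}
\cR=\sum_\alpha\E\Big[\frac{F_\alpha(x_{\alpha,1})\cdot\eta_{\alpha,1}+\div F_\alpha(x_{\alpha,1})}{\bar f_\alpha(x_{\alpha,1})}\Big]-\E\int\Psi\,\p_t\bar q\d x.
\end{equation}
We first express $\cR$ through functions of one space variable.

\begin{definition}
A state consists of $\Theta\in C^1(\T^d)$, nonnegative $b_1,\dots,b_n\in C^1(\T^d)$ and bounded measurable vector fields $\xi_\alpha$ such that
\begin{equation}\label{state}
\nabla b_\alpha+z_\alpha b_\alpha\nabla\Theta=b_\alpha\xi_\alpha.
\end{equation}
For a state we put
\[
h=\sum_\alpha\int(\sqrt{b_\alpha}-1)^2,\qquad D=\sum_\alpha\int b_\alpha|\xi_\alpha|^2,\qquad
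R=\sum_\alpha z_\alpha\int(b_\alpha-1)F_\alpha\cdot\nabla\Theta.
\]
\end{definition}

One should think of $b_\alpha$ as a density relative to $\bar f_\alpha$, and of $\Theta$ as the deviation of the potential from $\bar\phi$. No field equation links them.

\begin{proposition}[Reduction to one-particle densities]\label{reduction}
For each $t\in[0,T]$ there is a random state such that
\begin{align}
\E D&\le C\cD,\label{redD}\\
\E h&\le C(\cH+\theta+\tau),\label{redh}\\
|\cR-\E R|&\le CA\big(\sqrt{(\cH+\tau)\cD}+\cH+\tau\big).\label{redR}
\end{align}
Moreover, $\Theta=\Theta'+\Theta''$ up to an additive constant, where
\begin{equation}\label{redT}
\E\|\Theta'\|_{L^2}^2\le C\big(1+\sup_k\hat V(k)\big)\big(\cH+\theta+[\psi]_{V_1}^2\big),\qquad\|\Theta''\|_{L^1}\le C\tau.
\end{equation}
\end{proposition}

The second step is deterministic and involves no kernel.

\begin{proposition}[Flux inequality]\label{flux}
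Assume (H1). Take any state and any vector fields $F_\alpha$, and put $J=\sum_\alpha z_\alpha F_\alpha$ and $m=\sqrt{h(h+D)}$. If $\Theta=\Theta'+\Theta''$ up to an additive constant, then
\[
|R|\le C\sqrt{m(h+D)}\sum_\alpha\|F_\alpha\|_*+C\|\div J\|_*\big(\sqrt m\,\|\Theta'\|_{L^2}+\|\Theta''\|_{L^1}\big),
\]
whenever these norms are finite. The constant depends only on $d$ and $n$.
\end{proposition}

The possible obstruction to this inequality is a thin, high wall in $\Theta$, which would block one species at little cost. Under (H1), a wall for one sign is an equally deep well for the other sign. Either the well is filled, which costs $h$, or it is out of equilibrium, which costs $D$.

The reference solutions are supplied by the following result.

\begin{theorem}[Classical solutions]\label{wp}
Assume (H1), and let $\bar f_\alpha^0$ be smooth positive probability densities with $\sum_\alpha z_\alpha\bar f_\alpha^0=c$. Then \eqref{NP}--\eqref{EN} has a classical solution with these data on some interval $[0,T]$. Suppose further that $c=0$, and that either $n=2$ or $\sum_\alpha\|\bar f_\alpha^0-1\|_{H^{2d+5}}$ is small. Then the solution is global, and the constant $M$ in Theorem \ref{main} can be chosen independently of $T$.
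\end{theorem}

We use standard properties of the relative entropy \cite{BLM}: the chain rule, superadditivity with respect to a product reference measure, Pinsker's inequality $\|\mu-\mu'\|_{L^1}^2\le2H(\mu|\mu')$, and
\begin{equation}\label{entineq}
\int g\d\mu\le H(\mu|\mu')+\log\int e^g\d\mu'.
\end{equation}
We also use the Hellinger distance between finite measures, $\Hel^2(\mu,\mu')=\int(\sqrt{\d\mu}-\sqrt{\d\mu'})^2$. It is a metric and does not increase under measurable maps. Its square is at most the total mass of $|\mu-\mu'|$. For probability measures its square is also at most $H(\mu|\mu')$.

\section{Proof of the reduction to one-particle densities}\label{secflip}

Time is fixed in this section. We use only that $f_N$ is positive, $C^1$, and symmetric within each species.

Call a particle of a configuration \emph{crowded} if another particle of that configuration is at distance less than $2r$, and \emph{isolated} otherwise. Let $I$ be the set of crowded labels of $X$, and put
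\[
\cC(X)=\frac1N\sum_{j\in I}z_j\delta_{x_j},\qquad p=\frac{\E|I|}N=\sum_\alpha\mathbb P\big((\alpha,1)\in I\big).
\]
Define $\cC(Y)$ in the same way for a configuration $Y$ with one particle removed, with crowding determined within $Y$. If $r=0$, then $I=\emptyset$ and $p=0$, and we read $p\log(1/\tau)$ as zero.

\begin{lemma}\label{crowd}
We have $p\log(1/\tau)\le\cH+C\tau$.
\end{lemma}

\begin{proof}
Order the labels. Let $Z$ count the particles at distance less than $2r$ from an earlier one, and let $Z'$ count those at distance less than $2r$ from a later one. Then $|I|\le Z+Z'$.

Under $\bar f_N$, given the earlier particles, the next one contributes to $Z$ with probability at most $nNM|B_{2r}|\le C\tau^3$. Hence $\int\tau^{-2Z}\bar f_N\le(1+C\tau)^{nN}$, and the same holds for $Z'$. The Cauchy--Schwarz inequality gives $\int\tau^{-|I|}\bar f_N\le e^{CN\tau}$. Now apply \eqref{entineq}.
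\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]\

{\bf Step 1.- Observation of the potential.}
Let $\zeta$ be the centred Gaussian field on $\T^d$ with covariance $V_1(x-y)/N$. It is almost surely smooth. Let $\Gamma$ be its law on $C^1(\T^d)$. For a finite signed measure $\mu$, the Cameron--Martin formula says that $V_1*\mu+\zeta$ has law $L_\mu\Gamma$, where
\begin{equation}\label{CM}
L_\mu(\vphi)=\exp\Big(N\int\vphi\d\mu-\frac N2\|\mu\|_{V_1}^2\Big),\qquad
H(L_\mu\Gamma|L_{\mu'}\Gamma)=\frac N2\|\mu-\mu'\|_{V_1}^2.
\end{equation}
Our probability space is that of pairs $(X,\vphi)$, with the law $Q=f_N(X)L_\nu(\vphi)\d X\,\Gamma({\rm d}\vphi)$. Thus $\vphi=V_1*\nu+\zeta$, with $\zeta$ independent of $X$. Set
\begin{equation}\label{Theta}
\Theta=\vphi-\psi+V_2*(\cC(X)-\bar q),\qquad P=\law(\Theta).
\end{equation}
Take $\Theta'=\vphi-\psi+\int\psi$ and $\Theta''=V_2*(\cC(X)-\bar q)$. Then \eqref{redT} follows from $\E\|\zeta\|_{L^2}^2=\theta$, from $\|V_1*\mu\|_{L^2}^2\le\sup_k\hat V(k)\,\|\mu\|_{V_1}^2$, and from $\|V_2\|_{L^1}\le C\tau^3$.

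{\bf Step 2.- Reversal of one charge.}
Fix $\alpha$ and tag the particle $(\alpha,1)$. Write $X=(x,Y)$, $z=z_\alpha$ and $\eta=\eta_{\alpha,1}$. The measures $q_Y=q_N-\frac zN\delta_x$ and $\nu_Y=q_Y-\bar q$ do not depend on $x$. Define
\[
\nu^\alpha=\nu_Y-\frac zN\delta_x,\qquad
w=\exp\big(zV_2*(q_Y-\cC(Y))(x)\big),\qquad
\rho=w\,f_N\,L_{\nu^\alpha}(\vphi),
\]
\[
\Theta_\alpha=\vphi-\psi+V_2*(\cC(Y)-\bar q).
\]
So $\nu^\alpha$ is $\nu$ with the tagged charge reversed, and the function $\Theta_\alpha$ is determined by $(Y,\vphi)$.

The measure $q_Y-\cC(Y)$ is carried by the isolated particles of $Y$. At most one of them is at distance less than $r$ from $x$, so $e^{-\Lambda}\le w\le e^\Lambda$. If the tagged particle is isolated in $X$, then $w=1$ and $\Theta_\alpha=\Theta$.

Expanding \eqref{CM} gives
\[
\log L_{\nu^\alpha}(\vphi)=-z\vphi(x)+zV_1*\nu_Y(x)+\text{terms independent of }x.
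\]
Adding $\log w$, we obtain
\[
\nabla_x\log(wL_{\nu^\alpha})=z\nabla\big(V*\nu_Y-\psi-\Theta_\alpha\big)(x).
\]
Since $\nabla V(0)=0$, we have $\nabla V*\nu_Y(x)=\nabla V*\nu(x)$. This proves the exact identity
\begin{equation}\label{flip}
\nabla_x\log\frac{\rho}{\bar f_\alpha(x)}+z\nabla\Theta_\alpha(x)=\eta.
\end{equation}
Without the reversal, the force $\nabla V_1*\nu$ would have appeared with the opposite sign.

{\bf Step 3.- The state.}
We integrate \eqref{flip} over $(Y,\vphi)$ at a fixed value of $\Theta_\alpha$. Let
\[
u(Y,\vphi)=\int_{\{\operatorname{dist}(x,Y)\ge2r\}}f_NL_\nu\d x,\qquad\Pi=u\d Y\,\Gamma({\rm d}\vphi).
\]
The domain of integration has measure at least $1-C\tau^3\ge1/2$, so $u>0$. The image $P_\alpha$ of $\Pi$ under $\Theta_\alpha$ satisfies $P_\alpha\le P$, because $\Theta_\alpha=\Theta$ on that domain.

For an integrable function $g(x,Y,\vphi)$ and $\vartheta\in C^1(\T^d)$, put
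\[
\langle g\rangle(x,\vartheta)=\frac{\d P_\alpha}{\d P}(\vartheta)\int\frac{g(x,Y,\vphi)}{\bar f_\alpha(x)\,u(Y,\vphi)}\,\Pi({\rm d}Y{\rm d}\vphi\,|\,\Theta_\alpha=\vartheta).
\]
The image of $g\d x\d Y\,\Gamma({\rm d}\vphi)$ under $(x,\Theta_\alpha)$ is then $\langle g\rangle\bar f_\alpha\d x\,P({\rm d}\vartheta)$. Define
\[
b_\alpha=\langle\rho\rangle(\cdot,\Theta),\qquad b_\alpha\xi_\alpha=\langle\rho\eta\rangle(\cdot,\Theta),
\]
with $\xi_\alpha=0$ where $b_\alpha=0$.

For fixed $N$ and $\vartheta$, the condition $\Theta_\alpha=\vartheta$ confines $\vphi$ to a bounded subset of $C^1$. There $\rho$, $\nabla_x\rho$, $\eta$ and $1/u$ are bounded. We may therefore differentiate under the integral. Thus $b_\alpha\in C^1$, and \eqref{flip} gives \eqref{state}.

By Cauchy--Schwarz, $b_\alpha|\xi_\alpha|^2\le\langle\rho|\eta|^2\rangle$. Since $\int L_{\nu^\alpha}\d\Gamma=1$,
\[
\E\int b_\alpha|\xi_\alpha|^2\bar f_\alpha\d x\le\E\big[w|\eta|^2\big]\le e^\Lambda\E|\eta|^2.
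\]
This proves \eqref{redD}.

{\bf Step 4.- The remainder.}
By \eqref{state}, integration by parts and $\div\sum_\alpha z_\alpha F_\alpha=-\p_t\bar q$,
\[
R=\sum_\alpha\int b_\alpha(F_\alpha\cdot\xi_\alpha+\div F_\alpha)-\int\Theta\,\p_t\bar q.
\]
By Step 3, the expectation of the $\alpha$-th term is $\E[w(F_\alpha\cdot\eta+\div F_\alpha)/\bar f_\alpha]$, with the functions evaluated at the tagged particle. Also, $\E[\Theta|X]=\Psi-V_2*(q_N-\cC(X))$.

Compare with \eqref{R}. The weight $w$ is bounded, and it equals $1$ unless the tagged particle is crowded. Hence
\[
|\cR-\E R|\le CA\big(\sqrt{p\cD}+p+\|V_2\|_{L^1}\big).
\]
Lemma \ref{crowd} now gives \eqref{redR}.

{\bf Step 5.- The densities are close to one.}
By Step 3, $\E\int(\sqrt{b_\alpha}-1)^2\bar f_\alpha$ is the squared Hellinger distance between $\bar f_\alpha\otimes P$ and the image of $wQ_\alpha$ under $(x,\Theta_\alpha)$. Here $Q_\alpha=f_NL_{\nu^\alpha}\d X\,\Gamma({\rm d}\vphi)$. We have
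\[
\Hel^2(wQ_\alpha,Q_\alpha)\le Cp,\qquad\Hel^2(Q_\alpha,Q)\le H(Q_\alpha|Q)=2z_\alpha^2\theta,
\]
by \eqref{CM}, and $Q(\Theta_\alpha\ne\Theta)\le p$. The triangle inequality yields
\begin{equation}\label{h1}
\E h\le C(p+\theta)+C\sum_\alpha\Hel^2\big(\law(x_{\alpha,1},\Theta),\bar f_\alpha\otimes P\big).
\end{equation}

Let $\cG$ be the $\sigma$-algebra generated by $I$, $(x_j)_{j\in I}$ and $\vphi$. The field $\Theta$ is $\cG$-measurable. By symmetry within each species, the sum in \eqref{h1} is at most
\begin{equation}\label{h2}
\frac1N\E\sum_j\Hel^2\big(\law(x_j|\cG),\bar f_j\big)
\le2p+\frac1N\E\sum_{j\notin I}H\big(\law(x_j|\cG)\,|\,\bar f_j\big).
\end{equation}
Put the probability $\pi(I)=\tau^{|I|}(1+\tau)^{-nN}$ on sets of labels, with $0^0=1$. Under $\bar f_N\otimes\pi\otimes\Gamma$, given $(I,(x_j)_{j\in I},\vphi)$, the remaining positions are independent with densities $\bar f_j$. Superadditivity and the chain rule therefore give
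\begin{align*}
\E\sum_{j\notin I}H\big(\law(x_j|\cG)\,|\,\bar f_j\big)
&\le H\big(\law(X,I,\vphi)\,|\,\bar f_N\otimes\pi\otimes\Gamma\big)\\
&=H(f_N|\bar f_N)+\frac N2\E\|\nu\|_{V_1}^2+\E\log\frac1{\pi(I)}\\
&\le N\big(\cH+p\log(1/\tau)+n\tau\big).
\end{align*}
Thus the information carried by $\vphi$ is paid for by the energy term in $\cH$. Together with \eqref{h1}, \eqref{h2} and Lemma \ref{crowd}, this proves \eqref{redh}.
\end{proof}

\section{Proof of the flux inequality}\label{secflux}

\begin{proof}[Proof of Proposition \ref{flux}]
Define nonnegative functions $\sh$ and $\sd$ by $\sh^2=\sum_\alpha(\sqrt{b_\alpha}-1)^2$ and $\sd^2=\sum_\alpha b_\alpha|\xi_\alpha|^2$. Then $\sqrt{b_\alpha}\le1+\sh$ and $\int(\sh^2+\sh\sd)\le2m$.

{\bf Step 1.- Neutral products.}
Let $\alpha'=2$ if $z_\alpha\ge0$, and $\alpha'=1$ otherwise. By (H1), $z_\alpha+|z_\alpha|z_{\alpha'}=0$. Put
\[
S_\alpha=b_\alpha b_{\alpha'}^{|z_\alpha|},\qquad S=\min_\alpha S_\alpha,\qquad\Omega=\{S>1/4\}.
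\]
On $\Omega$ all $b_\alpha$ are positive. Since $|z_\alpha|\le1$, we have there
\begin{equation}\label{lower}
b_\alpha^{-1/2}\le2b_{\alpha'}^{|z_\alpha|/2}\le2(1+\sh),\qquad|\xi_\alpha|\le2(1+\sh)\sd.
\end{equation}
If $b_\alpha\ge1$, then $|1-b_\alpha^{-1/2}|\le\sh$. If $b_\alpha<1$, then $|1-b_\alpha^{-1/2}|\le2(1+\sh)\min(1,\sh)\le4\sh$. Hence $|b_\alpha^{1/2}-b_\alpha^{-1/2}|\le5\sh$. Using $-\log b\le b^{-1}-1$, we obtain
\begin{equation}\label{good}
|b_\alpha-1||\xi_\alpha|\le5\sh\sd,\qquad0\le b_\alpha-1-\log b_\alpha\le25\sh^2\qquad\text{on }\Omega.
\end{equation}

The potential cancels from the gradient of a neutral product: by \eqref{state},
\[
\nabla\log S_\alpha=\xi_\alpha+|z_\alpha|\xi_{\alpha'}\qquad\text{on }\Omega.
\]
Moreover, $\sh\le1/8$ implies $S\ge(7/8)^4>1/2$. With \eqref{lower}, this gives
\begin{equation}\label{bad}
\sh>\tfrac18\ \text{ on }\{S\le\tfrac12\},\qquad
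|\nabla\log S_\alpha|\le36\sh\sd\ \text{ on }\{\tfrac14<S\le\tfrac12\}.
\end{equation}

{\bf Step 2.- Few closed lines leave $\Omega$.}
For $v\in\Z^d\setminus\{0\}$, consider the loops $t\mapsto x+tv$, $t\in[0,1]$. Let $E_v$ be the closed set of points $x$ whose loop is not contained in $\Omega$.

Take $x\in E_v$. Either $S\le1/2$ on the whole loop, or the loop contains an arc along which $S$ passes from $1/2$ to $1/4$ and stays strictly between these values. Along such an arc, $\log S$ is a minimum of finitely many $C^1$ functions and changes by $\log2$. In both cases \eqref{bad} gives
\[
1\le64|v|\int_0^1(\sh^2+\sh\sd)(x+tv)\d t.
\]
Integration over $x\in E_v$ yields
\begin{equation}\label{Ev}
|E_v|\le128|v|m.
\end{equation}

{\bf Step 3.- Fluxes parallel to $v$.}
Let $e=v/|v|$. Suppose that $F_\alpha=g_\alpha e$, with complex-valued $g_\alpha\in C^1$, and put $g=\sum_\alpha z_\alpha g_\alpha$. Both $E_v$ and its complement are unions of loops. On each of them we may integrate by parts in the direction $e$ without boundary terms.

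On the complement of $E_v$, \eqref{state} gives
\[
z_\alpha(b_\alpha-1)\p_e\Theta=(b_\alpha-1)\xi_\alpha\cdot e-\p_e(b_\alpha-1-\log b_\alpha).
\]
By \eqref{good}, this set contributes at most $Cm\sum_\alpha\|g_\alpha\|_{C^1}$ to $|R|$.

On $E_v$ we write instead
\[
z_\alpha(b_\alpha-1)\p_e\Theta=b_\alpha\xi_\alpha\cdot e-\p_e(b_\alpha-1)-z_\alpha\p_e\Theta.
\]
We have $b_\alpha|\xi_\alpha|+|b_\alpha-1|\le(2+\sh)(\sd+\sh)$. So $E_v$ contributes at most
\[
C\big(m+\sqrt{|E_v|(h+D)}\big)\sum_\alpha\|g_\alpha\|_{C^1}
+\|\p_eg\|_{L^\infty}\big(\sqrt{|E_v|}\,\|\Theta'\|_{L^2}+\|\Theta''\|_{L^1}\big).
\]
By \eqref{Ev} and $m\le h+D$, we conclude that
\begin{equation}\label{oneD}
|R|\le C|v|^{1/2}\Big(\sqrt{m(h+D)}\sum_\alpha\|g_\alpha\|_{C^1}
+\|\p_eg\|_{L^\infty}\big(\sqrt m\,\|\Theta'\|_{L^2}+\|\Theta''\|_{L^1}\big)\Big).
\end{equation}

{\bf Step 4.- General fluxes.}
Since $R$ is linear in $(F_\alpha)$, we may treat each Fourier mode separately. Split the zero mode along the coordinate vectors $e_i$. Then $\p_eg=0$ in \eqref{oneD}.

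For $k\ne0$, put $v_{il}=k_le_i-k_ie_l$. We have
\[
\hat F_\alpha(k)=|k|^{-2}\Big((\hat F_\alpha(k)\cdot k)\,k+\sum_{i<l}(\hat F_\alpha(k)\cdot v_{il})\,v_{il}\Big).
\]
After multiplication by $e^{2\pi{\rm i}k\cdot x}$, each nonzero term has the form of Step 3, with $|v|\le|k|$ and $\|g_\alpha\|_{C^1}\le C|k||\hat F_\alpha(k)|$. For $v=v_{il}$ we have $\p_eg=0$, because $v_{il}\cdot k=0$. For $v=k$ we have $\|\p_eg\|_{L^\infty}=|\widehat{\div J}(k)|$. Summing \eqref{oneD} over $k$ completes the proof, since $d+1\ge3/2$.
\end{proof}

\section{Distance between particle system and the limiting system}\label{distance}

\begin{proof}[Proof of Proposition \ref{master}]\

{\bf Step 1.- Evolution of the modulated free energy.}
Put
\[
G_N=\bar f_N\exp\Big(-\frac N2\|\nu\|_V^2+N\int\psi\d\nu\Big),\qquad
\cE=\frac1N\int f_N\log\frac{f_N}{G_N}\d X-\frac{V_2(0)}{2N}\sum_\alpha z_\alpha^2.
\]
Then $\eta_j=\nabla_{x_j}\log(f_N/G_N)$. The density $f_N$ is a positive classical solution of the Liouville equation. Since $V*(q_N-c)=\Psi+\bar\phi$, this equation reads
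\[
\p_tf_N=\sum_j\div_{x_j}\Big(f_N\Big(\sigma_j\eta_j-\frac{F_j}{\bar f_j}(x_j)\Big)\Big).
\]
At a fixed configuration we have $\p_t\nu=-\p_t\bar q$, so
\[
\p_t\log G_N=-\sum_j\frac{\div F_j}{\bar f_j}(x_j)+N\int\Psi\,\p_t\bar q\d x+N\int\p_t\psi\d\nu.
\]
Integration by parts and symmetry within each species give
\begin{equation}\label{dE}
\frac{\d\cE}{\d t}=-\sum_\alpha\sigma_\alpha\E|\eta_{\alpha,1}|^2+\cR-\E\int\p_t\psi\d\nu.
\end{equation}
At time zero, $f_N=\bar f_N$, $\E\nu=0$ and $\E\|\nu\|_V^2\le N^{-1}V(0)\sum_\alpha z_\alpha^2$. Hence $\cE(0)\le n\theta/2$.

{\bf Step 2.- Coercivity.}
The measure $\nu$ has total mass zero, and $|\int V_1*g\d\nu|\le\|g\|_{V_1}\|\nu\|_{V_1}$. Superadditivity and Pinsker's inequality give $\|\E\nu\|_{L^1}\le C\sqrt\cH$. Thus every continuous deterministic function $u$ satisfies
\begin{equation}\label{test}
\Big|\E\int u\d\nu\Big|\le C[u]_{V_1}\sqrt\cH.
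\end{equation}
An isolated particle interacts through $V_2$ only with itself, so
\[
\|q_N\|_{V_2}^2=\|\cC(X)\|_{V_2}^2+\frac{V_2(0)}{N^2}\sum_{j\notin I}z_j^2
\ge\frac{V_2(0)}N\sum_\alpha z_\alpha^2-\Lambda\frac{|I|}N.
\]
Also $\|\nu\|_{V_2}^2\ge\|q_N\|_{V_2}^2-C\|V_2\|_{L^1}$, because $\bar q$ is bounded. Therefore
\[
\cE\ge\cH-\frac\Lambda2p-C\tau-C[\psi]_{V_1}\sqrt\cH.
\]
Choose $\tau_0$ so that $\log(1/\tau_0)\ge2\Lambda$, and put $\delta_1=\theta+\tau+e_{V_1}^2$. By Lemma \ref{crowd} and Young's inequality, there is a constant $C_1$ such that
\[
y:=2\cE+C_1\delta_1\ge\cH+\delta_1.
\]

{\bf Step 3.- Closing the estimate.}
Apply Proposition \ref{flux} to the random state of Proposition \ref{reduction}, with $\div J=-\p_t\bar q$. We have $m\le\sqrt{m(h+D)}=h^{1/4}(h+D)^{3/4}$. For every $\gamma>0$, Young's inequality gives
\[
|R|\le A\Big(\gamma D+C_\gamma h+\frac{C\|\Theta'\|_{L^2}^2}{1+\sup_k\hat V(k)}+C\|\Theta''\|_{L^1}\Big).
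\]
Taking expectations and using \eqref{redD}--\eqref{redT}, we obtain $|\cR|\le A(C\gamma\cD+C_\gamma y)$.

Since $A\le M$, we can fix $\gamma$ so that the term in $\cD$ is absorbed by the dissipation in \eqref{dE}. With \eqref{test}, it follows that
\[
y'\le CAy+C[\p_t\psi]_{V_1}\sqrt y,\qquad y(0)\le C\delta_1.
\]
Gronwall's inequality for $\sqrt y$, together with $\int_0^TA\le M$, gives $\sqrt y\le C(\sqrt{\delta_1}+e_{V_1})\le C\sqrt{\delta_1}$.
\end{proof}

Theorem \ref{universal} is the case $V_2=0$.

\begin{proof}[Proof of Theorem \ref{main}]
Constants may now also depend on $s$ and $\chi$. The function $\hat\chi$ is radial, rapidly decreasing, and takes values in $[0,1]$. By scaling, there is $c_*>0$ with
\[
|2\pi k|^{s-d}=c_*\int_0^\infty\hat\chi(tk)\,t^{d-s-1}\d t\qquad(k\ne0).
\]
For $\varrho\ge0$, define $V_1$ and $V_2$ by $\hat V_1(0)=0$ and
\[
\hat V_1(k)=\hat V(k)\,\omega(\varrho|k|)\quad(k\ne0),\qquad
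V_2=c_*\lambda^{s-d}\int_0^\varrho\chi^t*\chi^\eps\,t^{d-s-1}\d t,
\]
where $\omega(a)=(2\pi)^{d-s}c_*\int_a^\infty\hat\chi(te_1)\,t^{d-s-1}\d t$. Both kernels satisfy (H2). Their sum differs from $V$ by a constant, which changes neither \eqref{X} nor the defect $\psi=\bar\phi$.

The function $\omega$ decreases rapidly, takes values in $[0,1]$, and satisfies $1-\omega(a)\le Ca^{d-s}$. For $\varrho\le1$, summing the Fourier series of $V_1$ and using $\chi^t*\chi^\eps\le C\max(t,\eps)^{-d}$ gives
\[
V_1(0)\le C\lambda^{s-d}\max(\varrho,\eps)^{-s},\qquad V_2(0)\le C\lambda^{s-d}\eps^{-s}\le C\Lambda N.
\]

Put $\tau_1=(N\lambda^d)^{-(d-s)/(d+3s)}$ and $\varrho_1=(\tau_1^3/N)^{1/d}$. Then $\varrho_1\le\lambda$ and $N^{-1}\lambda^{s-d}\varrho_1^{-s}=\tau_1$. If $\eps\ge\varrho_1$, take $\varrho=r=0$. Otherwise take $\varrho=\varrho_1$ and $r=2\varrho_1$. In both cases \eqref{split} holds with $C\Lambda$ in place of $\Lambda$, and $\theta+\tau\le C\tau_1$. The second condition in \eqref{range} ensures $\tau\le\tau_0$.

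It remains to estimate the defect. Given $u$, take $\hat g(k)=|2\pi\lambda k|^{d-s}\hat u(k)$. Then $\|g\|_{V_1}\le C\lambda^{(d-s)/2}\|u\|_*$, and
\[
\|u-\hat u(0)-V_1*g\|_{L^\infty}\le\sum_{k\ne0}\big(1-\hat\chi(\eps k)\omega(\varrho|k|)\big)|\hat u(k)|\le C(\eps^2+\varrho^{d-s})\|u\|_*.
\]
Applying this to $\bar\phi$ and $\p_t\bar\phi$ gives $e_{V_1}^2\le C(\lambda^{d-s}+\eps^4)$. Proposition \ref{master} now yields \eqref{mainH}.

Finally, the particles contain $\lfloor N/\max_\alpha K_\alpha\rfloor$ disjoint groups, each with law $f_N^{(\mathbf K)}$. Superadditivity and Pinsker's inequality give \eqref{mainL1}.
\end{proof}

\section{Classical solutions of the electroneutral system}\label{secwp}

This section uses standard parabolic theory; see \cite{AR} for related results.

\begin{proof}[Proof of Theorem \ref{wp}]\

{\bf Step 1.- Two species.}
If $n=2$ and $c=0$, a solution is given by
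\[
\bar f_1=\bar f_2=u,\qquad\p_tu=\frac{2\sigma_1\sigma_2}{\sigma_1+\sigma_2}\Delta u,\qquad\bar\phi=\frac{\sigma_2-\sigma_1}{\sigma_1+\sigma_2}\log u.
\]
The function $u$ stays between its initial bounds and converges exponentially to $1$ in every Sobolev norm. This gives the assertion in this case.

{\bf Step 2.- Local existence.}
Let $l=2d+5$. For positive $u=(u_\alpha)$, put $a=\sum_\alpha\sigma_\alpha z_\alpha^2u_\alpha$. Let $\phi[u]$ be the mean-zero solution of
\[
\div(a\nabla\phi)=-\Delta\sum_\alpha\sigma_\alpha z_\alpha u_\alpha.
\]
By elliptic regularity, $u\mapsto\phi[u]$ is smooth from the positive functions in $H^l$ to $H^l$, and likewise for $H^{l-2}$. With this potential, \eqref{NP} becomes $\p_tu=\mathcal A(u)\Delta u+\mathcal B(u)$, where
\[
\mathcal A_{\alpha\beta}=\sigma_\alpha\delta_{\alpha\beta}-\frac{\sigma_\alpha z_\alpha u_\alpha\,\sigma_\beta z_\beta}a,\qquad
\mathcal B_\alpha=\sigma_\alpha z_\alpha(\nabla u_\alpha-u_\alpha\nabla\log a)\cdot\nabla\phi[u].
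\]
Both terms take values in $z^\perp\subset\R^n$, so \eqref{EN} is preserved. The map $\mathcal B$ is smooth from $H^l$ to $H^{l-1}$.

The matrix $\mathcal A$ is symmetric for the scalar product with weights $1/u_\alpha$. For $0\ne\xi\in z^\perp$,
\[
\sum_\alpha\frac{\xi_\alpha(\mathcal A\xi)_\alpha}{u_\alpha}=\sum_\alpha\frac{\sigma_\alpha\xi_\alpha^2}{u_\alpha}-\frac1a\Big(\sum_\alpha\sigma_\alpha z_\alpha\xi_\alpha\Big)^2>0.
\]
Indeed, equality in Cauchy--Schwarz would make $\xi$ parallel to $(z_\alpha u_\alpha)_\alpha$, which is not in $z^\perp$. By G\aa rding's inequality, $\mathcal A(\bar f^0)\Delta$ generates an analytic semigroup on $X_0=H^{l-1}(\T^d;z^\perp)$, with domain $X_1=H^{l+1}(\T^d;z^\perp)$. In a Hilbert space this implies maximal $L^2$-regularity.

We use the following result \cite[Chapter 5]{PS}. Suppose that $(\mathsf A,\mathsf B)$ is locally Lipschitz from a neighbourhood of $v^0$ in $(X_0,X_1)_{1/2,2}$ to $\mathcal L(X_1,X_0)\times X_0$, and that $\mathsf A(v^0)$ has maximal $L^2$-regularity. Then $v'=\mathsf A(v)v+\mathsf B(v)$, $v(0)=v^0$, has a solution in $H^1(0,T;X_0)\cap L^2(0,T;X_1)$ for some $T>0$.

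Apply this to $v=u-\bar f^0$. We obtain a positive solution $u\in C([0,T];H^l)$. The equation then gives $u,\phi[u]\in C^1([0,T];H^{l-2})$, as required.

{\bf Step 3.- Small data.}
If $c=0$, then $\sum_\alpha z_\alpha=0$, and $u\equiv1$ is a stationary solution. For $v=u-1$, the right-hand side of the equation has mean zero and equals $\mathcal A(1)\Delta v$ up to quadratic terms.

Restrict $X_0$ and $X_1$ to mean-zero functions and diagonalise $\mathcal A(1)$ on $z^\perp$. The linearised problem is then a family of heat equations. For small $\gamma>0$, it defines an isomorphism from
\[
e^{-\gamma t}\big(H^1(\R_+;X_0)\cap L^2(\R_+;X_1)\big)\quad\text{onto}\quad e^{-\gamma t}L^2(\R_+;X_0)\times(X_0,X_1)_{1/2,2}.
\]
For small data, the inverse function theorem gives a global solution with $\|v(t)\|_{H^l}\le Ce^{-\gamma t}\|v(0)\|_{H^l}$. Hence $u$ is uniformly positive, and $\|F_\alpha\|_*$, $\|\bar\phi\|_*$ and $\|\p_t\bar\phi\|_*$ decay exponentially.
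\end{proof}

\appendix
\section{Appendix}
\subsection{Optimality of the threshold}

\begin{proposition}\label{sharp}
Let $d\ge3$, $s=d-2$, $n=2$, $c=0$, $\bar f_1=\bar f_2=1$ and $\bar\phi=0$. Fix $K,T>0$, and take $\lambda=\eps=(K/N)^{1/d}$. Then
\[
\liminf_{N\to\infty}\ \sup_{t\in[0,T]}\frac{H(f_N|\bar f_N)}N>0.
\]
\end{proposition}

\begin{proof}
Suppose that the supremum tends to zero along a subsequence. Use \eqref{dE} with $V_2=0$. Here $\cR=0$, $\psi=0$, $\cE\ge0$ and $\cE(0)\le C$. So $\cD\le C$ at some time $t_N\le T$, and we work at that time.

Let $\E_0$ denote expectation under the uniform law $\bar f_N$. Suppose that $Z(X)$ changes by at most $C/N$ when one particle is moved. The bounded differences inequality \cite{BLM} gives $\log\E_0e^{a(Z-\E_0Z)}\le Ca^2/N$ for all real $a$. By \eqref{entineq},
\begin{equation}\label{transfer}
\E Z-\E_0Z\to0.
\end{equation}

Tag a particle $x$ of species $\alpha$, and put $\Phi=V*q_Y$. Then $-\eps^2\Delta\Phi=\chi^\eps*q_Y+O(1/N)$. Expanding $|\eta_{\alpha,1}|^2$ and integrating the cross term by parts gives
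\begin{equation}\label{expand}
\eps^2\sum_\alpha\E\big(|\nabla_x\log f_N|^2+|\nabla\Phi(x)|^2\big)
=\eps^2\cD-2\Big(\E\|\kappa^\eps*q_N\|_{L^2}^2-\frac{2\chi(0)}K\Big)+O(1/N).
\end{equation}
Under $\E_0$, the value of $\kappa^\eps*q_N$ at a fixed point has second moment tending to $2\chi(0)/K$, and its fourth moment is bounded. Apply \eqref{transfer} to $Z=\int\min\{(\kappa^\eps*q_N)^2,a\}$, and then let $a\to\infty$. It follows that the right-hand side of \eqref{expand} has upper limit at most zero. Hence the left-hand side tends to zero.

Now take $\alpha=1$ and put $g(x,Y)=\sum_jz_j\chi((x-x_j)/\eps)$. The sum runs over the particles of $Y$ with no other particle of $Y$ at distance less than $2\eps$. Wherever $g\ne0$, exactly one particle of $Y$ is at distance less than $\eps$ from $x$. Thus $g$ and $\eps\nabla_xg$ are bounded, and $g\,(\chi^\eps*q_Y)(x)=g^2/K$. Integration by parts gives
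\[
K^{-1}\E g^2=\eps^2\E\big[(\nabla_xg+g\nabla_x\log f_N)\cdot\nabla\Phi(x)\big]+O(1/N)\to0.
\]
Average $g^2$ over the $N$ choices of the tagged particle. Moving one particle changes only the terms located within $3\eps$ of its old or new position, and boundedly many of these are nonzero. So \eqref{transfer} applies and gives $\E_0g^2\to0$. But
\[
\E_0g^2=(2N-1)\eps^d\|\chi\|_{L^2}^2\big(1-|B_{2\eps}|\big)^{2N-2}\to2K\|\chi\|_{L^2}^2\,e^{-2K|B_2|}>0,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AR} H. Amann and M. Renardy. Reaction-diffusion problems in electrolysis. \emph{NoDEA} 1 (1994).
\bibitem{BB} R. Bauerschmidt and T. Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276 (2019).
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BJW} D. Bresch, P.-E. Jabin and Z. Wang. Mean field limit and quantitative estimates with singular attractive kernels. \emph{Duke Math. J.} 172 (2023).
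\bibitem{CGH} J. A. Carrillo, S. Guo and A. Holzinger. Propagation of chaos for multi-species moderately interacting particle systems up to Newtonian singularity. arXiv:2501.03087.
\bibitem{EM} A. El Alaoui and A. Montanari. An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inform. Theory} 68 (2022).
\bibitem{E} R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields} 176 (2020).
\bibitem{FL} C. Fefferman and R. de la Llave. Relativistic stability of matter I. \emph{Rev. Mat. Iberoam.} 2 (1986).
\bibitem{GLMS} I. Gasser, C. D. Levermore, P. A. Markowich and C. Schmeiser. The initial time layer problem and the quasineutral limit in the semiconductor drift-diffusion model. \emph{European J. Appl. Math.} 12 (2001).
\bibitem{HI} D. Han-Kwan and M. Iacobelli. From Newton's second law to Euler's equations of perfect fluids. \emph{Proc. Amer. Math. Soc.} 149 (2021).
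\bibitem{HRS} E. Hess-Childs, M. Rosenzweig and S. Serfaty. A sharp commutator estimate for all Riesz modulated energies. arXiv:2511.13461.
\bibitem{JW} P.-E. Jabin and Z. Wang. Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. \emph{Invent. Math.} 214 (2018).
\bibitem{K} T. Kennedy. Debye--H\"uckel theory for charge symmetric Coulomb systems. \emph{Comm. Math. Phys.} 92 (1983).
\bibitem{MPS} P. van Meurs, M. A. Peletier and T. Slangen. Global existence and mean-field limit for a stochastic interacting particle system of signed Coulomb charges. arXiv:2410.15855.
\bibitem{NT} J. Newman and K. E. Thomas-Alyea. \emph{Electrochemical Systems}, 3rd ed. Wiley, 2004.
\bibitem{NS} Q. H. Nguyen and S. Serfaty. Singular mean-field limits via a multiscale mollification metric. arXiv:2607.10686.
\bibitem{O} K. Oelschl\"ager. A law of large numbers for moderately interacting diffusion processes. \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985).
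\bibitem{ORT} C. Olivera, A. Richard and M. Toma\v{s}evi\'c. Quantitative particle approximation of nonlinear Fokker--Planck equations with singular kernel. arXiv:2011.00537.
\bibitem{OF} L. Onsager and R. M. Fuoss. Irreversible processes in electrolytes. \emph{J. Phys. Chem.} 36 (1932).
\bibitem{PS} J. Pr\"uss and G. Simonett. \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}. Birkh\"auser, 2016.
\bibitem{R} M. Rosenzweig. On the rigorous derivation of the incompressible Euler equation from Newton's second law. \emph{Lett. Math. Phys.} 113 (2023).
\bibitem{RS} M. Rosenzweig and S. Serfaty. The Lake equation as a supercritical mean-field limit. arXiv:2408.14642.
\bibitem{S} S. Serfaty. Mean field limit for Coulomb-type flows (appendix with M. Duerinckx). \emph{Duke Math. J.} 169 (2020).
\bibitem{WXM} S. Wang, Z. Xin and P. A. Markowich. Quasi-neutral limit of the drift-diffusion models for semiconductors: the case of general sign-changing doping profile. \emph{SIAM J. Math. Anal.} 37 (2006).
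\bibitem{Y} H.-T. Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Lett. Math. Phys.} 22 (1991).
\end{thebibliography}

\end{document}
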